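# The Oxtoby–Ulam theorem in Sobolev and Hölder classes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, with volume $m$ and $m(M)=1$. Let $\mathcal L$ be the set of volume-preserving Lipschitz homeomorphisms of $M$. These maps have bounded distortion, so they are bi-Lipschitz. We consider two spaces:

- $\mathcal M^{1,p}$, the homeomorphisms in the closure of $\mathcal L$ for the distance $\|f-g\|_\infty+\|Df-Dg\|_p$;
- $\mathcal M^{\alpha}$, the homeomorphisms in the closure of $\mathcal L$ for the $\alpha$-Hölder distance.

Each is a $G_\delta$ subset of a complete metric space, hence a Baire space.

**Known results.** Oxtoby and Ulam [OU] proved that a $C^0$-generic volume-preserving homeomorphism is ergodic. Katok and Stepin [KS] obtained weak mixing. In high regularity, KAM theory obstructs generic ergodicity. In the $C^1$ topology, a generic conservative diffeomorphism with positive metric entropy is ergodic [ACW].

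Between $C^0$ and $C^1$, the best results I know are those of Azevedo, Azevedo, Bessa and Torres [AABT], who introduced $\mathcal M^{1,p}$. They proved generic ergodicity for $0<p<1$ and generic topological transitivity for $1\le p<d-1$. They posed three problems, calling the third the most important:

1. Is infinite topological entropy generic in $\mathcal M^{1,p}$?
2. Is zero metric entropy generic in $\mathcal M^{1,p}$?
3. Is ergodicity generic in $\mathcal M^{1,p}$ for $p\ge1$?

Non-conservative versions of the first were treated in [FHT]. We answer all three.

**Theorem A.** *Let $1\le p<\infty$ and $0<\alpha<1$. A generic element of $\mathcal M^{1,p}$, or of $\mathcal M^\alpha$, is weakly mixing, hence ergodic and topologically transitive. It is also rigid, hence not mixing, and it has zero metric entropy and infinite topological entropy.*

The proof also covers the spaces of [AABT] with $0<p<1$. It rests on the following approximation theorem.

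**Theorem B.** *Let $f\in\mathcal L$, $1\le p<\infty$ and $\varepsilon>0$. There are $g\in\mathcal L$ with $\|g-f\|_\infty+\|Dg-Df\|_p<\varepsilon$, and disjoint sets $C_i$, $i\in\mathbb Z/q$, such that:*

- *each $C_i$ is a volume-preserving bi-Lipschitz image of a closed cube and has diameter less than $\varepsilon$;*
- *$m(\bigcup C_i)>1-\varepsilon$;*
- *$g(C_i)=C_{i+1}$, and $g^{2q}=\mathrm{id}$ on $\bigcup C_i$.*

Theorem B fails for $p=\infty$, because Lipschitz-small perturbations of a hyperbolic toral automorphism are expansive.

**Method.** We follow the scheme of Bobok and Troubetzkoy [BT] for interval maps. One perturbs in small windows, preserving the measure, to obtain a dense set of maps with exact finite combinatorics, and then applies Baire's theorem.

The difficulty for $p\ge1$ is that a window perturbation costs an amount proportional to the volume of the window, and we must control almost all of $M$. We show that no windows are needed inside a Rokhlin tower (§5). One pays only outside the tower and on its top level, where the price depends on the derivative along the whole tower. A bounded number of rotations along each orbit segment makes that derivative bounded, independently of the height (§6). Sections 2–4 construct the windows.

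**Conventions.** Put $Q=[-\frac12,\frac12]^d$. Jacobians are taken in absolute value. We embed $M$ isometrically in a Euclidean space in order to subtract derivatives. Charts on $M$ preserve volume.

Write $M_\delta$ for $M$ with distances multiplied by $1/\delta$, and with the volume and a fixed finite atlas rescaled accordingly. For small $\delta$, a ball of any fixed radius in $M_\delta$ lies in a chart whose distortion is bounded in terms of $M$ alone.

We say $f_n\to f$ *tamely* if the $f_n$ are uniformly bi-Lipschitz, $f_n\to f$ uniformly, and $Df_n\to Df$ in measure. Tame convergence implies convergence in $W^{1,p}$ for all $p<\infty$. By Lusin's theorem it is preserved by composition and inversion.

A map is *controlled* if it is locally bi-Lipschitz with locally Lipschitz Jacobian. Smooth local diffeomorphisms and volume-preserving bi-Lipschitz maps are controlled. Compositions and inverses of controlled maps are controlled, with bounds depending only on the original bounds.

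## 2. Correcting Jacobians

This section takes place in a compact part of a fixed Riemannian manifold, or in $M_\delta$. The methods are those of [DM] and [DRS].

**Lemma 1.** *Let $r\le1$, and let $S$ be connected with diameter at most $Ar$. Let $G$ be Lipschitz, supported in $S$, with $\int G=0$. Then $G=\operatorname{div}X$ for a $C^1$ field $X$ supported in the $r$-neighbourhood of $S$, with*
$$r^{-1}\|X\|_\infty+\|DX\|_\infty\le C(A)\big(\|G\|_\infty+r^{1/2}[G]_{C^{1/2}}\big).$$

*Proof.* Rescale so that $r=1$. Cover $S$ by boundedly many small balls centred on $S$. Use a partition of unity and transfer mass along a spanning tree of their intersection graph, through bump functions in the overlaps of the doubled balls. This reduces the problem to a mean-zero $G$ supported in one small ball of a volume-preserving chart.

Let $\chi$ be a cutoff equal to $1$ on twice that ball. Schauder estimates bound $\chi\nabla\Delta^{-1}G$ in $C^1$. Its divergence differs from $G$ by a smooth, compactly supported, mean-zero function whose derivatives are bounded by multiples of $\|G\|_\infty$. The usual explicit proof of the compactly supported Poincaré lemma removes this error with a $C^1$ bound. ∎

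We use **Moser's argument** in the following form. Suppose $\rho$ is bounded above and away from zero, and $\operatorname{div}X=\rho-1$. Put
$$\rho_t=(1-t)\rho+t,\qquad v_t=X/\rho_t .$$
Then $\partial_t\rho_t+\operatorname{div}(\rho_tv_t)=0$. If the fields $v_t$ are uniformly Lipschitz, their time-one map sends $\rho\,dm$ to $dm$. It therefore has Jacobian $\rho$.

**Lemma 2.** *Fix a relatively compact connected open set $\Omega$ whose boundary is a nonempty finite disjoint union of smooth closed hypersurfaces and points. Put $r(x)=\operatorname{dist}(x,\partial\Omega)$. Let $\rho$ be locally Lipschitz on $\Omega$, with*
$$K^{-1}\le\rho\le K,\qquad |\nabla\rho|\le K/r,\qquad \int_\Omega(\rho-1)=0.$$
*Then there is a $C(K)$-Lipschitz time-dependent field, vanishing off $\Omega$, whose time-one map $\zeta$ has Jacobian $\rho$ on $\Omega$. If $\rho_n\to1$ in measure with $K$ fixed, then $\zeta_n\to\mathrm{id}$ tamely.*

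*Proof.* Take a Whitney cover of $\Omega$ by balls $B$ with centres $x_B$ and radii $r(x_B)/10$. Take an associated partition of unity $\varphi_B$, and standard bumps $\psi_B$ of integral one supported in $B$.

Organize the balls into a rooted tree. Near $\partial\Omega$, the parent of $B$ is a ball containing the point at distance $4r(x_B)$ from $\partial\Omega$ on the normal ray through $x_B$. Among the finitely many remaining balls, choose a root and make it the parent of the others.

Let $\mu_B$ be the sum of $\int\varphi_{B'}(\rho-1)$ over $B$ and all its descendants $B'$. These balls lie within $Cr(x_B)$ of $B$, so $|\mu_B|\le C(K)r(x_B)^d$. At the root, $\mu_B=0$. The functions
$$G_B=\varphi_B(\rho-1)-\mu_B\psi_B+\sum_{B'\text{ child of }B}\mu_{B'}\psi_{B'}$$
have mean zero and sum to $\rho-1$. They satisfy $|G_B|+r(x_B)|\nabla G_B|\le C(K)$. Each is supported in a connected set of diameter $O(r(x_B))$ on which $r\asymp r(x_B)$.

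Apply Lemma 1 to each $G_B$, at a small fixed multiple of the scale $r(x_B)$, and sum. The supports have bounded overlap, so
$$\operatorname{div}X=\rho-1,\qquad |X|\le C(K)r,\qquad |DX|\le C(K).$$
Since $|X||\nabla\rho|$ is bounded, $v_t$ extended by zero is Lipschitz, and Moser's argument applies.

If $\rho_n\to1$ in measure, the gradient bound gives local convergence in $C^{1/2}$, and each $\mu_B$ tends to zero. So the fields tend to zero in Lipschitz norm on compact subsets of $\Omega$. With the uniform bounds, this gives tame convergence. ∎

## 3. Volume-preserving Lipschitz windows

A bi-Lipschitz map cannot in general be cut off by convex interpolation. We use Sullivan's hyperbolic version of Kirby's torus trick [Su, TV], keeping track of Jacobians.

**Lemma 3.** *For $0<\lambda<1$ there is $\theta=\theta(d,\lambda)\in(0,\frac1{10})$ with the following property. Let $\varphi:Q\to\mathbb R^d$ be a volume-preserving $K$-bi-Lipschitz embedding with $\|\varphi-\mathrm{id}\|_\infty\le\theta$. Then there is a volume-preserving $C(K,\lambda)$-bi-Lipschitz homeomorphism $\Phi$ of $\mathbb R^d$, compactly supported in $\operatorname{int}Q\cap\varphi(\operatorname{int}Q)$, with $\Phi=\varphi$ on $\lambda Q$. If $\varphi_n\to\mathrm{id}$ tamely, then $\Phi_n\to\mathrm{id}$ tamely.*

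*Proof.* By Sullivan's theorem [Su], there is a closed hyperbolic $d$-manifold $H$ such that $H\setminus\{o\}$ is parallelizable for a point $o$. An open parallelizable $d$-manifold immerses in $\mathbb R^d$ [Hi].

After composing with a diffeomorphism $\mathbb R^d\to\operatorname{int}Q$, we have an immersion $\iota:H\setminus\{o\}\to\operatorname{int}Q$ and smooth closed balls $V'\subset\operatorname{int}V$ in $H\setminus\{o\}$, such that $\iota|_V$ is an embedding and $\iota(V')\supset\lambda Q$. Give $H$ a smooth volume for which $\iota|_V$ preserves volume.

Choose coordinates $\{|x|<e^5\}$ centred at $o$ and disjoint from $V$, and put $t=\log|x|$. All smallness conditions on $\theta$ below depend only on these fixed choices.

*Lifting.* Off $\{t<-5\}$, define $\varphi_1=\iota^{-1}\varphi\iota$, using the nearby branch of $\iota^{-1}$. This map is controlled and uniformly close to the inclusion. It is injective, because two points with the same image are close to each other and have the same $\iota$-image. Its Jacobian is $1$ on $V'$.

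*Filling the puncture.* We use the classical wrapping device. Let $T$ be the dilation $t\mapsto t+1$. Let $u$ be a smooth radial diffeomorphism equal to the identity for $t\le0$ and to $T^{-1}$ for $t\ge9/8$. On $\{|t|<1\}$ set
$$\Psi=\varphi_1\,u\,\varphi_1^{-1}\,u^{-1}\,T^{-1}\varphi_1T .$$
For small $\theta$, this is a controlled embedding close to the inclusion. Cancellation gives
$$\Psi=T^{-1}\varphi_1T\quad(t\le-\tfrac14),\qquad \Psi=\varphi_1\quad(t\ge\tfrac14).$$
The following definitions therefore agree on overlaps:
$$\varphi_2=\varphi_1\ \text{ off }\{t\le\tfrac14\},\qquad \varphi_2=T^{-j}\Psi T^j\ \text{ on }\{|t+j|<\tfrac34\}\ \ (j\ge0),\qquad \varphi_2(o)=o.$$

The map $\varphi_2$ changes $t$ by a uniformly small amount. So two points with the same image lie in a common piece, and hence coincide. Thus $\varphi_2$ is a homeomorphism of $H$, uniformly close to the identity.

Since $T$ is a similarity, $\varphi_2$ is $C(K)$-bi-Lipschitz, and the gradient of its Jacobian is at most $C(K)/\operatorname{dist}(\cdot,o)$. Apply Lemma 2 to this Jacobian on $H\setminus(\{o\}\cup V')$. Then $\varphi_3=\varphi_2\zeta^{-1}$ preserves volume and equals $\varphi_1$ on $V'$.

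*Unwrapping.* Let $\pi:\mathbb B\to H$ be the universal cover by the Poincaré ball. Take the lift of $\varphi_2$ near the identity, and lift the flow defining $\zeta$. This gives a lift $\tilde\varphi$ of $\varphi_3$ whose hyperbolic displacement and hyperbolic bi-Lipschitz constant are at most $C(K)$. In particular $1-|\tilde\varphi(x)|\asymp1-|x|$. So $\tilde\varphi$, extended by the identity, is $C(K)$-bi-Lipschitz on Euclidean $\mathbb R^d$.

Write the lifted volume as $w(x)\,dx$. The function $\log w$ is Lipschitz for the hyperbolic metric. Hence the Euclidean Jacobian $w/(w\circ\tilde\varphi)$ has gradient at most $C(K)/(1-|x|)$.

By the smooth disc theorem, the restriction of $\iota\pi$ to one lift of $V$ extends to a diffeomorphism $\kappa:\mathbb R^d\to\operatorname{int}Q$. The map $\kappa\tilde\varphi\kappa^{-1}$ equals $\varphi$ on $\iota(V')$. Correct its Jacobian by Lemma 2 on $\kappa(\mathbb B)\setminus\iota(V')$, and call the result $\Phi$. It is supported in the fixed compact set $\kappa(\overline{\mathbb B})$, which lies in $\varphi(\operatorname{int}Q)$ for small $\theta$.

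Finally, every step sends the identity to the identity. Apart from the two uses of Lemma 2, each step is locally a finite composition, away from $o$ and $\partial\mathbb B$. The uniform bounds and Lemma 2 therefore give the convergence statement. ∎

## 4. Rearranging cells at a locally bounded cost

Fix closed rectangular boxes $B\subset\operatorname{int}B'$, centred at $0$ and parallel to the axes. A *packing* is a finite family of volume-preserving bi-Lipschitz embeddings $a_i:B'\to M_\delta$ with disjoint images.

Let $(a_i)$ and $(b_i)$ be packings with the same index set. Let $K_i$ be the maximum of $\operatorname{dist}(a_i(0),b_i(0))$ and the bi-Lipschitz constants of $a_i$ and $b_i$. Call $i$ *idle* if $a_i=b_i$.

**Lemma 4.** *There is a nondecreasing function $\Gamma_0$, depending only on $M,B,B'$, with the following property. For each $K$ there is $r(K)$ such that, if all $K_i\le K$ and $\delta$ is small in terms of $K$, some $h\in\mathcal L$ satisfies:*

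1. *$ha_i=b_iJ_i$ on $B$, where $J_i$ is the identity or the reflection in the first coordinate;*
2. *$h$ moves points of $M_\delta$ by at most $r(K)$, and almost everywhere*
$$|Dh(x)|\le\Gamma_0\big(\max(\{1\}\cup\{K_i:\operatorname{dist}(x,b_i(0))\le r(K)\})\big);$$
3. *$h(x)=x$ if every $i$ with $\operatorname{dist}(x,b_i(0))\le r(K)$ is idle.*

It is essential that $\Gamma_0$ does not depend on $K$.

*Proof.* Call a quantity attached to a point $x$ *locally bounded* if it is bounded by a function of the largest $K_i$ occurring within distance $C(K)$ of $x$. The function may depend only on $M,B,B'$. The radius $C(K)$ may increase finitely many times during the proof. The cells are disjoint and have a fixed volume, so the number of cells meeting a ball of locally bounded radius is locally bounded.

Fix a centred box $B_1$ with $B\subset\operatorname{int}B_1$ and $B_1\subset\operatorname{int}B'$. For each $i$, work in one chart containing a large ball around both cells.

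*Step 1: shrink the cells.* There is a cube in $B$, of size bounded below in terms of $K_i$, and a volume-preserving affine map $A$, with linear part bounded in terms of $K_i$, such that $A^{-1}a_i$ is $\theta(d,\frac12)$-close to the identity after rescaling that cube to $Q$. Indeed, each volume-preserving bi-Lipschitz embedding has such a cube at almost every point, by Rademacher's theorem. The strict version of the condition is open for uniform convergence, so Arzelà–Ascoli gives uniformity.

Precompose $a_i$ with the inverse of the rescaled map from Lemma 3. We obtain a volume-preserving embedding $\tilde a_i$ with the same image, equal to $a_i$ near $\partial B'$, and affine on a cube of definite size. Construct $\tilde b_i$ in the same way. All bounds depend only on $K_i$.

Let $z_i$ be the centre of the cube on which $\tilde a_i$ is affine, and put $p_i=\tilde a_i(z_i)$. For non-idle $i$, choose $z_i'$ in the middle half of the corresponding cube for $\tilde b_i$, so that $p_i'=\tilde b_i(z_i')$ is as far as possible from all the $p_j$. For idle $i$, make identical choices for the two packings. Call the $p_i,p_i'$ *marked points*. The reciprocal distances between distinct marked points are locally bounded.

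For a small $t_i>0$, to be chosen in Step 2, take a smooth diffeomorphism $\tau_i$ compactly supported in $\operatorname{int}B'$ with $\tau_i(x)=z_i+t_ix$ on $B_1$. Let $s=\tilde a_i\tau_ia_i^{-1}$ on $a_i(B')$, and $s=\mathrm{id}$ elsewhere. Define $s'$ in the same way from the $b_i$, with the same $t_i$. On $B_1$,
$$sa_i(x)=p_i+t_iA_ix,\qquad s'b_i(x)=p_i'+t_iA_i'x,$$
where the matrices $A_i,A_i'$ do not depend on $t_i$. On the $i$th cell, these maps are controlled with bounds depending on $K_i$ and $t_i$.

*Step 2: move the shrunken cells.* For non-idle $i$, choose $J_i$ so that the affine map
$$p_i+A_ix\mapsto p_i'+A_i'J_ix$$
preserves orientation. There is a smooth diffeomorphism $w_i$, supported in a ball of radius $O(K_i)$, that equals this map near $p_i$ and is the identity near every marked point other than $p_i,p_i'$. To construct it, push $p_i$ along an arc avoiding those points, which is possible since $d\ge2$, and use the connectedness of $GL^+(d,\mathbb R)$.

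Configurations of boundedly many uniformly separated points in a bounded ball, together with a bounded volume-preserving affine map, form a compact set. A solution for one configuration can be adjusted to serve all nearby ones. So the $C^2$ norms of $w_i^{\pm1}$ can be taken locally bounded, as can the reciprocal radii of the neighbourhoods just mentioned. Choose $t_i$, with $1/t_i$ locally bounded, so that the shrunken copies of $B_1$ lie in all the relevant neighbourhoods.

Colour the non-idle indices greedily with $1,2,\dots$, giving different colours to indices whose balls intersect. The colour of an index is locally bounded. Let $w$ be the composition of the $w_i$ in order of colour, and set
$$h_0=(s')^{-1}ws .$$
There are at most $C(K)$ rounds, each moving points by at most $C(K)$. Near a given point, only locally boundedly many rounds act. Hence $h_0$ is controlled, with locally bounded constants and displacement. It satisfies $h_0a_i=b_iJ_i$ on $B_1$, with $J_i=I$ for idle $i$. It is the identity wherever all indices within distance $C(K)$ are idle.

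*Step 3: restore volume.* Let $\rho$ be the Jacobian of $h_0^{-1}$. Then $\rho-1$ is supported in
$$Z=M_\delta\setminus\bigcup_i b_i(\operatorname{int}B_1).$$
Take a uniformly Lipschitz partition of unity $(\varphi_\alpha)$ subordinate to unit balls with bounded overlap. For each $\alpha$, choose a bump $\psi_\alpha$ of integral one, supported in $Z$, whose Lipschitz norm and distance from $\operatorname{supp}\varphi_\alpha$ are locally bounded. If a cell meets the unit ball, its collar $b_i(B'\setminus B_1)$ provides room for this bump.

Put
$$c_{\alpha\beta}=\int(\varphi_\alpha\circ h_0)\varphi_\beta-\int(\varphi_\beta\circ h_0)\varphi_\alpha,\qquad \mu_\alpha=\int\varphi_\alpha(\rho-1).$$
The matrix $(c_{\alpha\beta})$ is antisymmetric, and $\sum_\beta c_{\alpha\beta}=\mu_\alpha$. Therefore
$$\rho-1=\sum_\alpha\big(\varphi_\alpha(\rho-1)-\mu_\alpha\psi_\alpha\big)+\sum_{\alpha<\beta}c_{\alpha\beta}(\psi_\alpha-\psi_\beta).$$
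Each nonzero summand has mean zero and locally bounded Lipschitz norm. It is supported in $D\cap Z$ for some ball $D$ of locally bounded radius. Near any point there are only locally boundedly many such summands, and there are none where all nearby indices are idle.

The union of $D\cap Z$ with those sets $b_i(\partial B_1)$ that meet $D$ is connected, since $d\ge2$. Its reciprocal distance from the sets $b_j(B)$ is locally bounded. Apply Lemma 1 to each summand, with $r$ smaller than that distance, and add the fields. We get $\operatorname{div}X=\rho-1$, where $X$ has locally bounded $C^1$ norm and vanishes on every $b_j(B)$.

Moser's argument gives $\zeta$ with Jacobian $\rho$. The map $h=\zeta h_0$ preserves volume and has properties 1–3. ∎

## 5. No windows are needed inside a tower

**Proposition 5.** *Fix $0<\lambda<1$ and $1\le p<\infty$. There is a nondecreasing function $\Gamma$, depending only on $M,\lambda,p$, with the following property. Let $f\in\mathcal L$ and $N\ge2$. Let $E,fE,\dots,f^{N-1}E$ be disjoint measurable sets with union $\mathcal T$. For every $\varepsilon>0$ there is $g\in\mathcal L$ with $\|g-f\|_\infty<\varepsilon$ and*
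$$\int|Dg-Df|^p\le\varepsilon+\int_{M\setminus\mathcal T}\Gamma(|Df|)+\int_E\Gamma\big(|Df^N|+\operatorname{Lip}f\big),\tag{1}$$
*which has a cycle $(C_i)$ as in Theorem B, except that its total measure is $\lambda^d$.*

*Proof.* The integrands in (1) are bounded. Approximate $E$ by a compact subset and then by a small neighbourhood of that subset. We may thus assume that $E$ is open with smooth boundary, and that the levels $f^jE$, $0\le j<N$, have disjoint closures. Fix $\lambda<\lambda'<\lambda''<1$.

*Step 1: standard tiles.* Take a smooth triangulation of $M$ and cut each simplex into cubes. Cut further until the number of cubes is a power of two. By Moser's theorem, we can move the decomposition so that all cubes have the same volume. The triangular (Knothe) rearrangement then gives each a smooth volume-preserving parametrization by $[0,s]^d$.

Subdivide into cubes of side $\delta=s2^{-n}$. This partitions $M_\delta$, modulo null sets, into $q$ *standard tiles* $c(Q)$ of volume one, where $q$ is a power of two. The bi-Lipschitz constants of the parametrizations $c$ depend only on $M$.

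Let $K_0$, independent of $\delta$, bound the bi-Lipschitz constants and image diameters of all $f^jc$ with $0\le j\le N$. Group the standard tiles into cubical *blocks* of side $\ell$. Here $\ell$ is a large power of two, chosen below independently of $\delta$.

*Step 2: tiles adapted to the tower.* Add finitely many arcs to $\bigcup_{j=0}^N\partial f^jE$ to obtain a nonempty compact connected null set $\Sigma$. A component of $M\setminus\Sigma$ has *type* $j\in\{1,\dots,N-1\}$ if it lies in $f^jE$. Otherwise it has type $0$.

Call a block *near* if its distance from $\Sigma$ in $M_\delta$ is at most $2K_0$, and *far* otherwise. A far block lies in one component and inherits its type. Keep every set $f^jc(Q)$ that meets a far block of type $j$, and call it a *tile of type $j$*. It misses $\Sigma$, so it lies in a component of type $j$. Hence the kept tiles have disjoint interiors, and they cover the far blocks. Give the tile $f^jc(Q)$ the *cell* $f^jc|_{\lambda'Q}$.

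For a near block $P$, let $P'$ be the part not covered by kept tiles. It contains the concentric cube of side $\ell-CK_0$. The total volume of the sets $P'$ is an integer. The intersection graph of the near blocks is connected, because $\Sigma$ is, and its degrees are at most some $\Delta=\Delta(M)$.

Root a spanning tree of this graph. Working from the leaves, let each block pass a subset of its own $P'$, of volume less than one, to its parent, so that the volume it retains is an integer. The root also ends with an integer volume. Block $P$ now holds volume $n_P\le\ell^d+\Delta$, and $n_P\ge1$ for large $\ell$. Split what it holds into $n_P$ measurable sets of volume one, called *filler tiles*.

Choose $\ell$ so large that
$$\lfloor(\ell-CK_0)/\lambda''\rfloor^d\ge\ell^d+\Delta .$$
Then the interior of the concentric cube contains $n_P$ disjoint translates of $\lambda'Q$, in the coordinates of the block. Assign these as cells to its filler tiles.

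We now have a partition into $q$ tiles $T_i$ of volume one, and a packing $a_i:\lambda'Q\to M_\delta$. The bi-Lipschitz constants of the $a_i$ and the diameters of $T_i\cup a_i(\lambda'Q)$ are bounded independently of $\delta$.

*Step 3: one cycle.* We adapt the argument of Lax and Alpern (see [AP]). The matrix $\operatorname{vol}(fT_i\cap T_l)$ is doubly stochastic. By Hall's theorem there is a permutation $\sigma_0$ with $\operatorname{vol}(fT_i\cap T_{\sigma_0(i)})>0$ for all $i$.

Call the filler tiles and the tiles of type $0$ *active*. For $1\le j\le N-2$, the permutation $\sigma_0$ sends a tile of type $j$ to a filler or to a tile of type $j+1$. It sends a tile of type $N-1$ to an active tile, because $f^NE$ misses $fE,\dots,f^{N-1}E$. So every cycle of $\sigma_0$ contains an active tile.

Join two tiles of type $0$ if they touch. Join each filler to all active tiles within distance $C\ell$, with $C=C(M)$ large. This graph on the active tiles is connected. Indeed, the fillers are connected to each other. A path from a tile of type $0$ to $\Sigma$ runs through tiles of type $0$ until it first meets a near block.

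Choose edges that form a spanning tree on the set of cycles of $\sigma_0$. Colour them greedily so that edges sharing a tile have different colours. Let $\tau$ be the product of the corresponding transpositions, in order of colour. Each transposition merges two different cycles, so $\sigma=\tau\sigma_0$ is a single $q$-cycle.

The permutation $\tau$ fixes all inactive tiles, and moves tiles by a distance bounded independently of $\delta$. Outside a bounded neighbourhood of $\Sigma$ in $M_\delta$, the degrees, colours and edge lengths are bounded in terms of $M$ alone. There, so is the displacement of $\tau$.

*Step 4: flattening.* Put
$$Y=M\setminus\bigcup_{j=1}^{N-1}f^jE=f(M\setminus\mathcal T)\cup f^NE .$$
Let $F=f$ on $M\setminus\mathcal T$ and $F=f^N$ on $E$.

Suppose $T_i$ has type $N-1$, or has type $0$ and lies outside $E$. Then $fT_i=Fc(Q)\subset Y$ for a standard tile $c(Q)$. In a chart, choose a volume-preserving affine map $A_i$ minimizing
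$$\|Fc-A_i\|_\infty+\|D(Fc)-DA_i\|_{L^1(Q)},$$
and put $\varphi_i=A_i^{-1}Fc$. If $\varphi_i$ is $\theta(d,\lambda')$-close to the identity, let $\Phi_i$ be given by Lemma 3, and put $u_i=A_i\Phi_i^{-1}A_i^{-1}$. This map is supported inside $fT_i$, and $u_ifa_i=A_i$ on $\lambda'Q$.

Let $u\in\mathcal L$ be the product of the $u_i$ so defined. Their supports are disjoint, so $\operatorname{Lip}u$ is bounded independently of $\delta$.

Apply Lemma 4, with $B=\lambda Q$ and $B'=\lambda'Q$, to the packings $(ufa_i)$ and $(a_{\sigma(i)})$. The bound $K$ is independent of $\delta$. Put $g=huf$. Then
$$ga_i=a_{\sigma(i)}J_i\quad\text{on }\lambda Q.\tag{2}$$
So the sets $a_i(\lambda Q)$ form a cycle on which $g^{2q}=\mathrm{id}$. In $M$ they have diameter $O(\delta)$ and total measure $\lambda^d$. Also $\|g-f\|_\infty=O(\delta)$, and $\operatorname{Lip}g$ is bounded independently of $\delta$.

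*Step 5: the estimate.* Fix $y\notin\Sigma\cup f\Sigma$ and let $\delta\to0$. Below, "near $y$" means within any fixed distance of $y$ in $M_\delta$.

Suppose $y\in f^jE$ with $1\le j\le N-1$. For small $\delta$, every tile near $y$ has type $j$ and is the $f$-image of a tile of type $j-1$. The matching $\sigma_0$ is forced there, and $\tau$ and $u$ do nothing. All indices near $y$ are therefore idle, and $g=f$ in a neighbourhood of $f^{-1}y$.

Now suppose $y=F(x)\in Y$, where $x$ is a Lebesgue point of $DF$. For small $\delta$, all tiles near $y$ are standard, and all sets $fT_i$ near $y$ are of the form $Fc(Q)$ considered in Step 4. For these indices, $Fc$ differs by $o(1)$, in the norm used there, from an affine map with linear part $DF(x)Dc(0)$. Hence $\varphi_i\to\mathrm{id}$ tamely, uniformly over these indices. This has two consequences.

First, by Lemma 3, the average of $|Du-I|$ over the set $fT_i$ containing $y$ tends to zero. By dominated convergence, $Du\to I$ in $L^1(M)$. Pass to a subsequence along which it converges almost everywhere.

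Second, for small $\delta$ all source cells $ufa_i$ near $y$ are affine, with bi-Lipschitz constants at most $C(M)|DF(x)|^{d-1}$. Their targets are standard and, by Step 3, lie within distance $C(M)|DF(x)|$. Lemma 4 gives
$$|Dh|\le\Gamma_0\big(C(M)|DF(x)|^{d}\big)\quad\text{near }y .$$

Consequently, for almost every $y=F(x)\in Y$,
$$\limsup_{\delta\to0}|Dg-Df|(f^{-1}y)\le\Big(1+\Gamma_0\big(C(M)|DF(x)|^d\big)\Big)\,|Df(f^{-1}y)| .$$
The derivatives are uniformly bounded, so the reverse Fatou lemma gives (1) for all small $\delta$ in the subsequence, with
$$\Gamma(t)=t^p\big(1+\Gamma_0(C(M)t^d)\big)^p.\qquad∎$$

## 6. Cancelling the derivative along a tower

The idea of cancelling expansion by rotations comes from Mañé and Bochi [Bo]. We need the resulting product to be bounded, and the number of rotations to be independent of its length.

**Lemma 6.** *There is $k=k(d)$ with the following property. Let $A_0,\dots,A_{N-1}$ be real $d\times d$ matrices with $|\det A_j|=1$ and $\|A_j^{\pm1}\|\le L$. Then there are $R_j\in SO(d)$, at most $k$ of them different from $I$, such that*
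$$\|A_{N-1}R_{N-1}\cdots A_0R_0\|<C_0(d,L).$$

*Proof.* For a matrix $B$ with $|\det B|=1$, the ordered vector $s(B)$ of logarithms of its singular values lies in $V=\{x\in\mathbb R^d:\sum x_a=0\}$. For $x\in V$, write $e^x$ for the diagonal matrix with entries $e^{x_a}$.

Let $P(B)$ be the convex hull of the coordinate permutations of $s(B)$. We use the Horn–Kostant convexity theorem [Ko]: *for every $u\in P(B)$ there is a real upper triangular matrix with diagonal $e^u$ and the same singular values as $B$.*

Let $k=3n$, with $n=n(d)$ chosen below.

*Equal blocks.* Put $D(i,j)=|s(A_{j-1}\cdots A_i)|$, with $D(i,i)=0$. Changing one index by one changes $D$ by at most $c=\sqrt d\log L$. Extend $D$ piecewise affinely to real $0\le i\le j\le N$, so that it vanishes on the diagonal.

Consider the simplex of subdivisions $0=t_0\le\dots\le t_k=N$. Let $F_i$ be the closed subset on which $D(t_{i-1},t_i)$ is maximal among the $k$ values. The maximum is always attained at an interval of positive length. So the Knaster–Kuratowski–Mazurkiewicz lemma gives a point of $\bigcap F_i$, where all $k$ values equal some $T$.

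Round the $t_i$ down. This splits the product into consecutive blocks $B_1,\dots,B_k$ with $\big||s(B_i)|-T\big|\le2c$. If $T\le4c$, the product is already bounded. So assume $T/2\le|s(B_i)|\le2T$.

*Allowed replacements.* Inserting orthogonal matrices between the blocks lets us replace each block by any matrix with the same singular values. The insertions can be taken in $SO(d)$. Indeed, the singular value decomposition gives reflections $J,J'$ with $B_i=J'B_iJ$. So a negative determinant can be pushed to the left end of the product, where it does not affect the norm.

*The outer blocks.* The permutation action on $V$ is irreducible. By compactness, there is $\gamma=\gamma(d)\in(0,1]$ such that each $P(B_i)$ contains the ball of radius $\gamma T$ about $0$ in $V$. Fix a unit vector $v\in V$ with $v_a-v_{a+1}=\gamma'>0$ for all $a$.

Choose independent random permutations of $s(B_1),\dots,s(B_n)$, each with mean $\gamma Tv$. Their sum has variance at most $4nT^2$. So we can replace the first $n$ blocks by diagonal matrices with product $e^x$, and similarly the last $n$ blocks by diagonal matrices with product $e^{-y}$, where
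$$|x-n\gamma Tv|\le2T\sqrt n,\qquad |y-n\gamma Tv|\le2T\sqrt n .$$

Choose $n$ with $n\gamma\gamma'-4\sqrt n\ge3$ and $4/\sqrt n\le\gamma$. Then $u=(y-x)/n$ belongs to every $P(B_i)$. Moreover, for $0\le j\le n$, consecutive coordinates of $x^{(j)}=x+ju$ decrease by at least $3T$.

*The middle blocks.* Replace these by matrices $e^uU_1,\dots,e^uU_n$, with each $U_j$ upper triangular and unipotent. The entries of $U_j$ have absolute value at most $e^{3T}$. The whole product becomes $W_n\cdots W_1$, where
$$W_j=e^{-x^{(j-1)}}U_j\,e^{x^{(j-1)}} .$$
By the gap condition, all entries of $W_j$ have absolute value at most one. So the product has norm at most $d^n$. ∎

**Lemma 7.** *Let $U\subset M$ be open and $0<\beta<1$. Let $R(x)\in SO(T_xM)$ be measurable, equal to $I$ off $U$, with rotation angles at most $\vartheta\le\pi$. There are volume-preserving diffeomorphisms $h_n$ supported in $U$, and sets $Z_n$ with $m(Z_n)\le\beta m(U)$, such that:*

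- *$h_n\to\mathrm{id}$ uniformly;*
- *$\|Dh_n-I\|_\infty\le C_d\vartheta/\beta+o(1)$;*
- *$\mathbf 1_{M\setminus Z_n}(Dh_n-R)\to0$ in measure.*

*Proof.* By the Vitali and Lebesgue theorems, cover all of $U$ except measure $1/n$ by finitely many disjoint coordinate balls in $U$ of radius less than $1/n$. Use volume-preserving charts that are isometric at the centres. Take the balls so small that the charts are $o(1)$-close to isometries, and $R$ differs on average by less than $1/n$ from its central value $e^S$. Here $S$ is skew and $\|S\|\le\vartheta$.

On a ball of radius $r$, set $h_n(z)=e^{\chi(|z|/r)S}z$, where $0\le\chi\le1$, $\chi=1$ on $[0,1-\beta/d]$, $\chi=0$ near $1$, and $|\chi'|\le2d/\beta$. This map rotates each sphere, so it preserves volume. Let $Z_n$ be the union of the outer shells. ∎

Given $f\in\mathcal L$, put $f_n=fh_n$, $A=Df\cdot R$, and $A^{(j)}(x)=A(f^{j-1}x)\cdots A(x)$. The maps $f_n^i$ preserve volume and converge uniformly to $f^i$. The chain rule and Lusin's theorem therefore give, for fixed $j$,
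$$Df_n^j-A^{(j)}\to0\ \text{ in measure, outside }\ \bigcup_{0\le i<j}f_n^{-i}Z_n.\tag{3}$$

### Proof of Theorem B

Put $L=2\operatorname{Lip}f$. Choose $\lambda$ with $\lambda^d>1-\varepsilon$, and let $\Gamma$ be given by Proposition 5. Let $k$ and $C_0=C_0(d,L^d)$ be given by Lemma 6. We will choose $\eta$ small and then $N$ large, both depending only on these constants and on $\varepsilon,p$.

*Removing short periods.* Put $N'=\lceil N/\eta\rceil$. At one measurably chosen point of each orbit of period at most $N'$, let $R$ be a rotation of a plane by an angle $\vartheta\notin\pi\mathbb Q$. Put $R=I$ elsewhere.

A Lipschitz map has derivative $I$ at almost every one of its fixed points. So for $1\le j\le N'$ and almost every $x\in\operatorname{Fix}f^j$, the matrix $A^{(j)}(x)$ is conjugate to a nontrivial rotation.

Apply Lemma 7 with $U=M$ and $\beta=\eta/(2N')$. If $f^jx\ne x$, then $f_n^jx\ne x$ for large $n$. On $\operatorname{Fix}f^j$, use (3) and the fact that $Df_n^j=I$ almost everywhere on $\operatorname{Fix}f_n^j$. It follows that the points of $f_n$-period at most $N'$ have measure at most $N'\beta+o(1)$, which is less than $\eta$ for large $n$.

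Taking $\vartheta$ small and $n$ large makes $f_n$ arbitrarily close to $f$, with $\operatorname{Lip}f_n\le L$. Replace $f$ by this map.

Now apply Rokhlin's lemma on the aperiodic part, and cut the periodic orbits of period greater than $N'$ into segments of length $N$. By inner regularity, we get a tower of height $N$ with compact base $E$ and measure greater than $1-3\eta$.

*Bounding the derivative.* Apply Lemma 6 to $Df$ along each orbit segment of the tower, using measurable orthonormal frames. Choosing the rotations from a countable dense set containing $I$ makes the choice measurable. We obtain $R$ with $|A^{(N)}|<C_0$ almost everywhere on $E$, and $m\{R\ne I\}\le k/N$.

Choose an open $U\supset\{R\ne I\}$ with $m(U)\le2k/N$. Apply Lemma 7 with $\beta=\eta/k$, and put $\Lambda=2+C_d\pi/\beta$. This constant does not depend on $N$. For large $n$, the map $f_n=fh_n$ is $\Lambda L$-Lipschitz and equals $f$ off $U$. Hence
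$$\int|Df_n-Df|^p\le\frac{2k}{N}(2\Lambda L)^p.\tag{4}$$

Since $E$ is compact, the sets $f_n^jE$, $0\le j<N$, are disjoint for large $n$. So the points of $E$ whose orbit segments meet $Z_n$ have measure at most $m(Z_n)\le2\eta/N$. By (3), the $f_n$-tower over
$$E_n=\{x\in E:|Df_n^N(x)|\le C_0+1\}$$
has measure greater than $1-6\eta$ for large $n$.

Apply Proposition 5 to $f_n$ and $E_n$, with an arbitrarily small $\varepsilon'$. It gives $g$ with the required cycle and
$$\int|Dg-Df_n|^p\le\varepsilon'+6\eta\,\Gamma(L)+\frac{2k}{N}\Gamma(\Lambda L)+\frac1N\Gamma(C_0+1+\Lambda L).\tag{5}$$
Choose $\eta$ to make the second term small. This fixes $\Lambda$. Then choose $N$ to make (4) and the last two terms of (5) small. The uniform distances can be made arbitrarily small as well. ∎

## 7. Proof of Theorem A

Let $\mathcal X$ be one of the spaces in Theorem A. The set $\mathcal L$ is dense in $\mathcal X$. For large $p$, Morrey's inequality shows that $W^{1,p}$ approximation implies $\alpha$-Hölder approximation. So the maps of Theorem B are dense in $\mathcal X$ in every case. All the sets used below are open for the uniform topology, hence open in $\mathcal X$. Since $\|\cdot\|_p\le\|\cdot\|_1$ for $p<1$, the arguments also apply to those spaces of [AABT].

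**Ergodicity.** For $\phi\in C(M)$ and $\eta>0$, consider the open set
$$\mathcal U(\phi,\eta)=\Big\{g:\ \Big\|\frac1n\sum_{j<n}\phi\circ g^j-\int\phi\Big\|_{L^1}<\eta\ \text{ for some }n\Big\}.$$
In Theorem B the sets $C_i$ are small, have equal measure, and nearly fill $M$. So $g\in\mathcal U(\phi,\eta)$, with $n=q$, once $\varepsilon$ is small. Thus $\mathcal U(\phi,\eta)$ is dense.

For $g\in\mathcal U(\phi,\eta)$, the conditional expectation of $\phi$ on the invariant $\sigma$-algebra is within $\eta$ of $\int\phi$ in $L^1$. Intersecting over a countable dense set of $\phi$ and over $\eta=1/j$ gives a residual set of ergodic maps.

**Weak mixing.** It suffices to prove density of the analogous open sets for $g\times g$ and $\phi\in C(M\times M)$. In the spirit of [KS], we split the cycle into cycles of coprime lengths.

Take $g$ from the proof of Theorem B. There $\delta$ can be arbitrarily small, while $\operatorname{Lip}g$ and the bi-Lipschitz constants of the cells stay bounded. The period $q$ is a power of two. Label the cells along the cycle. Since $M$ is connected, two cells at bounded distance in $M_\delta$ have labels of different parity. Relabel them $C_0$ and $C_r$, with $r$ odd and $0<r<q$.

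Fix a large integer $k$. Choose $1\le m_0\le k!$ with $m_0q+r$ coprime to $k!$. This is possible because $r$ is odd and $q$ is invertible modulo the odd part of $k!$. For $1\le j\le k$, put
$$m_j=m_0+(k+j)k!,\qquad q_j=m_jq+r.$$
Each $q_j$ is coprime to $k!$. A prime dividing $q_i$ and $q_j$ with $i\ne j$ divides $(i-j)k!\,q$, and is therefore at most $k$. So the $q_j$ are pairwise coprime. Also $q_i\le2q_j$ for all $i,j$.

Let $n=\sum_j(m_j+1)$, which is bounded in terms of $k$. Cut $\lambda Q$ into $n$ equal slabs perpendicular to the last axis, and shrink each about its centre by the factor $1-1/k$. By (2), $g$ permutes the images of these boxes under the $a_i$. They form $n$ strands of length $r$, from $C_0$ to $C_r$, and $n$ strands of length $q-r$, from $C_r$ to $C_0$.

By permuting only the boxes in $C_0\cup C_r$, we can concatenate the strands in any way. Form the $j$th cycle from $m_j+1$ strands of the first kind and $m_j$ of the second. Close up the $k$ remaining strands arbitrarily.

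Apply Lemma 4 to slightly enlarged boxes, with all indices outside $C_0\cup C_r$ idle. It realizes this permutation by a map $h$ that is supported in a ball of radius $O(\delta)$ in $M$ and has Lipschitz constant bounded independently of $\delta$. So the Sobolev distance between $g'=hg$ and $g$ tends to zero with $\delta$.

The $j$th cycle of $g'$ has length $q_j$ and measure at most $2/k$. It visits every $C_i$ either $m_j$ or $m_j+1$ times. The $k$ cycles have total measure $1-O(\varepsilon+1/k)$.

If $x$ and $y$ lie in different cycles, coprimality shows that the orbit of $(x,y)$ visits all pairs of boxes from these cycles equally often. Its long Birkhoff averages of $\phi$ are therefore as close to $\int\phi$ as we wish, when $\varepsilon$ is small and $k$ is large. Such pairs have measure $1-O(\varepsilon+1/k)$. This proves density. Hence $g\times g$ is ergodic for generic $g$, that is, $g$ is weakly mixing.

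**Rigidity.** For each $j$, the condition that $\int\operatorname{dist}(g^nx,x)\,dm<1/j$ for some $n>j$ is open. It is dense by Theorem B, taking $n$ to be a multiple of $2q$. A map satisfying all these conditions is rigid.

**Zero metric entropy.** For a finite measurable partition $\mathcal P$, the function
$$g\mapsto h_m(g,\mathcal P)=\inf_n\frac1nH\Big(\bigvee_{j<n}g^{-j}\mathcal P\Big)$$
is upper semicontinuous. A map from Theorem B is periodic on an invariant set of measure greater than $1-\varepsilon$, so $h_m(g,\mathcal P)\le\varepsilon\log\#\mathcal P$. Hence $h_m(g,\mathcal P)=0$ generically. Apply this to an increasing sequence of partitions generating the Borel $\sigma$-algebra.

**Infinite topological entropy.** We insert a horseshoe in a window, as in [Ya] and [BT]. Let $g$ be as in Theorem B, and let $a$ parametrize $C_0$. Since $g^{2q}=\mathrm{id}$ on $C_0$, there is a ball $D$ such that $a(D)$ first returns to itself at a time $q'\in\{q,2q\}$, and the return map is the identity.

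Let $H$ be a volume-preserving diffeomorphism, compactly supported in $D$, with an affine horseshoe of $k$ branches. Put $g'=g\circ aHa^{-1}$. Then $(g')^{q'}=aHa^{-1}$ on $a(D)$. The crossings of the horseshoe persist under uniformly small perturbations, so $h_{\rm top}\ge(\log k)/q'$ on a neighbourhood of $g'$.

Conjugating $H$ by a contracting homothety keeps its Lipschitz constant fixed and makes $g'\to g$ tamely. Since $k$ is arbitrary, each set $\{h_{\rm top}>j\}$ has dense interior. This completes the proof of Theorem A. ∎

## References

- [AABT] A. Azevedo, D. Azevedo, M. Bessa, M. J. Torres, *Genericity of ergodicity for Sobolev homeomorphisms*, arXiv:2504.18993.
- [ACW] A. Avila, S. Crovisier, A. Wilkinson, *Diffeomorphisms with positive metric entropy*, Publ. Math. IHÉS 124 (2016).
- [AP] S. Alpern, V. S. Prasad, *Typical Dynamics of Volume Preserving Homeomorphisms*, Cambridge University Press, 2000.
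- [Bo] J. Bochi, *Genericity of zero Lyapunov exponents*, Ergodic Theory Dynam. Systems 22 (2002).
- [BT] J. Bobok, S. Troubetzkoy, *Typical properties of interval maps preserving the Lebesgue measure*, Nonlinearity 33 (2020).
- [DM] B. Dacorogna, J. Moser, *On a partial differential equation involving the Jacobian determinant*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990).
- [DRS] L. Diening, M. Růžička, K. Schumacher, *A decomposition technique for John domains*, Ann. Acad. Sci. Fenn. Math. 35 (2010).
- [FHT] E. de Faria, P. Hazard, C. Tresser, *Genericity of infinite entropy for maps with low regularity*, arXiv:1709.02431.
- [Hi] M. Hirsch, *On imbedding differentiable manifolds in Euclidean space*, Ann. of Math. 73 (1961).
- [Ko] B. Kostant, *On convexity, the Weyl group and the Iwasawa decomposition*, Ann. Sci. École Norm. Sup. 6 (1973).
- [KS] A. Katok, A. Stepin, *Metric properties of measure preserving homeomorphisms*, Russian Math. Surveys 25 (1970).
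- [OU] J. Oxtoby, S. Ulam, *Measure-preserving homeomorphisms and metrical transitivity*, Ann. of Math. 42 (1941).
- [Su] D. Sullivan, *Hyperbolic geometry and homeomorphisms*, in *Geometric Topology*, Academic Press, 1979.
- [TV] P. Tukia, J. Väisälä, *Lipschitz approximation and quasiconformal extension*, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981).
- [Ya] K. Yano, *A remark on the topological entropy of homeomorphisms*, Invent. Math. 59 (1980).
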